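# A short proof of the Wei–Ji theorem on periodic solutions of a variable coefficient wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Ji proved that $u(x)y_{tt}-(u(x)y_x)_x=f(t,x,y)$ has a time-periodic solution under a half-period symmetry and a nonuniform asymptotic nonresonance condition. Their proof combines a linear estimate, obtained by contradiction, with coincidence degree theory. We give a direct proof. One algebraic identity yields an explicit a priori bound, and Schauder's fixed point theorem then gives the solution. The same estimate reduces their uniqueness theorem to the contraction principle.

## 1. The theorem

Let $u\in C^2[0,\pi]$ be positive. Let $T=2\pi p/q$, where $p,q$ are coprime positive integers and **$p$ is even**. Put $\Omega=(0,T)\times(0,\pi)$. All functions are real and are extended $T$-periodically in $t$. We give $L^2=L^2(\Omega)$ the inner product $\langle y,z\rangle=\int_\Omega uyz\,dt\,dx$, with norm $\|\cdot\|$.

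The problem is
$$
u\,y_{tt}-(u\,y_x)_x=f(t,x,y),\qquad y(t,0)=y(t,\pi)=0,\qquad y(t+T,x)=y(t,x). \tag{P}
$$
Write $\hat f=f/u$ and $\Box\psi=\psi_{tt}-u^{-1}(u\psi_x)_x$. A *test function* is a $\psi\in C^\infty(\overline\Omega)$ that vanishes at $x=0,\pi$ and for which $\psi$ and $\psi_t$ take the same values at $t=0$ and $t=T$. A *weak solution* of (P) is a $y\in L^2$ such that $\langle y,\Box\psi\rangle=\langle \hat f(\cdot,y),\psi\rangle$ for every test function $\psi$.

Let $\lambda_n^2$ and $\varphi_n$, $n\ge1$, be the Dirichlet eigenvalues and eigenfunctions of $-(u\varphi')'=\lambda^2u\varphi$ on $(0,\pi)$. The space
$$
H=\{y\in L^2:\ y(t+T/2,x)=-y(t,x)\}
$$
has the orthogonal basis
$$
\varphi_n(x)\cos(qmt/p),\quad \varphi_n(x)\sin(qmt/p)\qquad(n\ge1,\ m\ge1\text{ odd}).
$$
These are eigenfunctions of $\Box$ with eigenvalues $\mu_{mn}=\lambda_n^2-(qm/p)^2$. Let $L$ be the self-adjoint operator in $H$ that is diagonal in this basis with entries $\mu_{mn}$. In [WJ], $H$ and $L$ are called $\mathcal M_o$ and $L_o$.

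Fix consecutive eigenvalues $\underline\lambda<\bar\lambda$ of $L$, with eigenspaces $E_-$ and $E_+$ respectively. The hypotheses are as follows.

**(A)** The functions $\alpha,\beta\in L^\infty(\Omega)$ satisfy $\underline\lambda\le\alpha\le\beta\le\bar\lambda$ a.e., and
$$
\int_\Omega(\alpha-\underline\lambda)e^2>0\quad(0\ne e\in E_-),\qquad
\int_\Omega(\bar\lambda-\beta)e^2>0\quad(0\ne e\in E_+).
$$

**(B)** The function $\hat f(t,x,\xi)$ is measurable in $(t,x)$ and continuous in $\xi$. For each $R>0$ there is $h_R\in L^2$ with $|\hat f(t,x,\xi)|\le h_R(t,x)$ for $|\xi|\le R$.

**(C)** $\hat f(t+T/2,x,-\xi)=-\hat f(t,x,\xi)$.

**(D)** For each $\varepsilon>0$ there is $R>0$ such that, for a.e. $(t,x)$ and all $|\xi|\ge R$,
$$
\alpha(t,x)-\varepsilon\le \hat f(t,x,\xi)/\xi\le\beta(t,x)+\varepsilon .
$$

**Theorem 1** (Wei–Ji [WJ, Theorem 4.1]). *Under (A)–(D), problem (P) has a weak solution in $H$.*

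This is their theorem at full strength. They assume (A) and (B), and write $\hat f=\hat f_1+\hat f_2$, where:

- $\hat f_1$ is $T/2$-periodic in $t$ and odd in $\xi$, with $\alpha\le\liminf\hat f_1/\xi\le\limsup\hat f_1/\xi\le\beta$ uniformly as $|\xi|\to\infty$;
- $\hat f_2$ is $T/2$-antiperiodic in $t$ and even in $\xi$, with $\hat f_2/\xi\to0$ uniformly as $|\xi|\to\infty$.

Adding the two parts gives (C) and (D). They also assume that $f$ is continuous and that $\alpha,\beta$ are $T/2$-periodic. We use neither assumption.

## 2. Earlier proofs and what is new

When $[\alpha,\beta]$ stays a positive distance from both eigenvalues, there is a classical short argument, going back to Dolph [D]; see also Mawhin [M]. One inverts $L-c$, where $c$ is the midpoint of the spectral gap, and estimates norms. Under (A) alone the relevant norm can equal $1$, so this argument breaks down (Remark 2).

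Conditions of type (A) are due to Mawhin and Ward [MW1, MW2]. Their method first proves $\|Ly-\Gamma y\|\ge\mathrm{const}\,\|y\|$ uniformly over potentials $\alpha-\varepsilon\le\Gamma\le\beta+\varepsilon$, by contradiction and compactness. It then applies a continuation theorem based on a topological degree.

The proof in [WJ], the only one of Theorem 1 that I know of, follows this scheme. It uses refined Sturm–Liouville asymptotics, a limit analysis of a sequence of pairs $(y_j,\Gamma_j)$, a computation of the coincidence degree of $L-\alpha$, and Mawhin's continuation theorem.

There are also abstract theorems in which the nonlinearity is controlled by two self-adjoint operators; see Fonda and Mawhin [FM], and Fonda [F] for a variant. Quoting one of these moves the work into its proof and into the verification of its nonresonance hypothesis.

**What is new here is the proof.** We show that the classical midpoint argument works under (A) if the norm estimate is replaced by a one-sided estimate. Normalize the gap to $(-1,1)$, and let $K$ be the resolvent at its midpoint. Then every normalized potential $\gamma$ between the given bounds satisfies
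$$
\langle\gamma Kv,v\rangle\le(1-\delta)\|v\|^2
$$
with an explicit $\delta>0$, even when $\|\gamma K\|=1$. This follows from identity (3) below and the triangle inequality. I have not found this argument in the literature. It simplifies the proof in four ways.

- The a priori bound needs no argument by contradiction and no limit of functions or potentials.
- No degree, Fredholm index or continuation theorem is used. The only operator inverted is the diagonal operator $L-c$.
- The potential $\gamma$ need only be measurable, so no continuous, symmetry-preserving factorization of $\hat f$ has to be built.
- The crude bound $\lambda_n^2=n^2+O(1)$ suffices.

Several ingredients are borrowed. Restricting to a symmetric subspace to avoid monotonicity assumptions appears in Coron [C], and the space $H$ is taken from [WJ]. The gap inequality $\|Kv\|\le\|v\|$ is used, in an equivalent form, by Brezis and Nirenberg [BN]. Bounding a potential term through a difference of squares is familiar from Lazer [L] and Mawhin–Ward, who apply it to the spectral components above and below the gap. The radial retraction in Step 3 is the usual proof of Schaefer's theorem [S].

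Besides the Sturm–Liouville eigenbasis and the min–max principle, we use two textbook facts.

- *Schauder's theorem.* A continuous map of a closed ball of a Banach space into a compact subset of that ball has a fixed point.
- *Continuity of superposition.* Suppose $g(t,x,\xi)$ is measurable in $(t,x)$, continuous in $\xi$, and satisfies $|g|\le C|\xi|+h(t,x)$ with $h\in L^2$. Then $y\mapsto g(\cdot,y)$ is continuous on $L^2$.

## 3. Proof of Theorem 1

### Step 1. Reduction to a fixed point equation

The substitution $z=\sqrt u\,\varphi$ turns the Sturm–Liouville equation into $-z''+\eta z=\lambda^2z$, where $\eta=(\sqrt u)''/\sqrt u$ is bounded. By min–max, $|\lambda_n^2-n^2|\le\|\eta\|_\infty$. Since $pn$ is even and $qm$ is odd, $|pn-qm|\ge1$. Hence
$$
|\mu_{mn}|\ge\frac{pn+qm}{p^2}-\|\eta\|_\infty\to\infty\qquad\text{as }m+n\to\infty .
$$

Put $c=(\bar\lambda+\underline\lambda)/2$ and $d=(\bar\lambda-\underline\lambda)/2$, and define
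$$
K=d\,(L-c)^{-1},\qquad g(t,x,\xi)=\frac{\hat f(t,x,\xi)-c\xi}{d},\qquad a=\frac{\alpha-c}{d},\qquad b=\frac{\beta-c}{d}.
$$
Then $-1\le a\le b\le1$.

The operator $K$ is diagonal. Its entries $d/(\mu_{mn}-c)$ lie in $[-1,1]$ and tend to $0$. So $K$ is compact and $\|K\|=1$. Moreover, $K=\pm I$ on the finite-dimensional spaces $E_\pm$, and $K$ has norm $\rho<1$ on the orthogonal complement $W$ of $E_+\oplus E_-$ in $H$.

By (A), the positivity of $u$, and the finite dimension of $E_\pm$, there is $\sigma\in(0,1]$ such that
$$
\|\sqrt{1-b}\;e\|\ge\sigma\|e\|\quad(e\in E_+),\qquad \|\sqrt{1+a}\;e\|\ge\sigma\|e\|\quad(e\in E_-). \tag{1}
$$

It suffices to find $v\in H$ with
$$
v=S(v),\qquad\text{where }S(v)=g(\cdot,Kv). \tag{2}
$$
Indeed, $y=Kv$ then lies in the domain of $L$ and satisfies $Ly=cy+dv=\hat f(\cdot,y)$. For any test function $\psi$, integration by parts gives $\langle e,\Box\psi\rangle=\langle Le,\psi\rangle$ for each basis function $e$. Summing over the expansion of $y$ gives $\langle y,\Box\psi\rangle=\langle Ly,\psi\rangle$, so $y$ is a weak solution.

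### Step 2. The one-sided estimate

**Lemma.** *Let $\tau=\sqrt{1-\rho^2}$ and $\delta=\sigma^2\tau^2/20$. For every $v\in H$ and every measurable $\gamma$ with $a\le\gamma\le b$,*
$$
\langle\gamma Kv,v\rangle\le(1-\delta)\|v\|^2 .
$$

*Proof.* For real numbers $v,y,\gamma$,
$$
4(v^2-\gamma yv)=2(v^2-y^2)+(1-\gamma)(v+y)^2+(1+\gamma)(v-y)^2. \tag{3}
$$
Put $Q=4\big(\|v\|^2-\langle\gamma Kv,v\rangle\big)$. Apply (3) pointwise with $y=Kv$, use $a\le\gamma\le b$, and integrate against $u\,dt\,dx$:
$$
Q\ \ge\ 2\big(\|v\|^2-\|Kv\|^2\big)+\|\sqrt{1-b}\,(v+Kv)\|^2+\|\sqrt{1+a}\,(v-Kv)\|^2 .
$$
The three terms on the right are nonnegative, so each is at most $Q$.

Write $v=v_++v_-+w$ with $v_\pm\in E_\pm$ and $w\in W$. Then $Kv=v_+-v_-+Kw$, with $Kw\in W$. The first term therefore equals $2(\|w\|^2-\|Kw\|^2)\ge2\tau^2\|w\|^2$, which gives
$$
\sqrt2\,\|w\|\le\sqrt Q/\tau .
$$
Next, $2v_\pm=(v\pm Kv)-(w\pm Kw)$. Multiply by $\sqrt{1-b}$ for the upper sign and by $\sqrt{1+a}$ for the lower sign. Both weights are at most $\sqrt2$, so (1) and the triangle inequality give
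$$
2\sigma\|v_\pm\|\le\sqrt Q+2\sqrt2\,\|w\|\le3\sqrt Q/\tau .
$$
Hence
$$
\|v\|^2=\|v_+\|^2+\|v_-\|^2+\|w\|^2\le\Big(\frac94+\frac94+\frac12\Big)\frac{Q}{\sigma^2\tau^2}=\frac{Q}{4\delta},
$$
which is the assertion. ∎

### Step 3. The fixed point

Take $R$ from (D) with $\varepsilon=d\delta/2$. Then $a-\delta/2\le g(\cdot,\xi)/\xi\le b+\delta/2$ for $|\xi|\ge R$. Put $h=R+(h_R+|c|R)/d\in L^2$.

Given $y\in L^2$, let $\gamma=\max\{a,\min\{b,\,g(\cdot,y)/y\}\}$ where $|y|\ge R$, and let $\gamma=a$ elsewhere. Then
$$
a\le\gamma\le b,\qquad |g(\cdot,y)-\gamma y|\le\tfrac\delta2|y|+h\quad\text{a.e.} \tag{4}
$$
The term $\frac\delta2|y|$ covers the set where $|y|\ge R$, and $h$ covers the rest by (B).

The same two cases give $|g(\cdot,\xi)|\le2|\xi|+h$. So $y\mapsto g(\cdot,y)$ is continuous on $L^2$, and it maps $H$ into $H$ by (C). Since $K$ is compact, $S:H\to H$ is continuous and maps bounded sets into compact sets. By (4) with $y=Kv$, the Lemma, and $\|Kv\|\le\|v\|$,
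$$
\langle S(v),v\rangle\le\big(1-\tfrac\delta2\big)\|v\|^2+\|h\|\,\|v\|\qquad(v\in H). \tag{5}
$$

Fix $r>2\|h\|/\delta$. Apply Schauder's theorem on the ball $\{v\in H:\|v\|\le r\}$ to the map
$$
v\mapsto \frac{S(v)}{\max\{1,\|S(v)\|/r\}} .
$$
We obtain $v=sS(v)$ with $0<s\le1$, where $\|v\|=r$ if $s<1$. By (5),
$$
\|v\|^2=s\langle S(v),v\rangle\le\big(1-\tfrac\delta2\big)\|v\|^2+\|h\|\,\|v\| .
$$
Thus $\|v\|\le2\|h\|/\delta<r$. So $s=1$ and $v$ solves (2). This proves Theorem 1, and the solution $y=Kv$ satisfies $\|y\|\le2\|h\|/\delta$. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1. The Lemma also gives the uniqueness theorem of [WJ], without the assumption that $\hat f$ is odd.

**Theorem 2.** *Assume (A), (B), (C), and that for a.e. $(t,x)$ and all $\xi\ne\xi'$,*
$$
\alpha(t,x)\le\frac{\hat f(t,x,\xi)-\hat f(t,x,\xi')}{\xi-\xi'}\le\beta(t,x).
$$
*Then (P) has exactly one weak solution $y\in H$. For any $v_0\in H$, the iteration $v_{k+1}=\frac12\big(v_k+S(v_k)\big)$ gives $Kv_k\to y$ geometrically in $L^2$.*

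*Proof.* Now $|g(\cdot,\xi)|\le|\xi|+|g(\cdot,0)|$, so $S$ maps $H$ into $H$. Let $v,v'\in H$ and $z=v-v'$. Then $S(v)-S(v')=\gamma Kz$ with $a\le\gamma\le b$. Here $\gamma$ is the difference quotient of $g$ where $Kz\ne0$, and $\gamma=a$ elsewhere. By the Lemma and $\|\gamma Kz\|\le\|z\|$,
$$
\big\|\tfrac12(z+\gamma Kz)\big\|^2\le\tfrac14\big(1+2(1-\delta)+1\big)\|z\|^2=\big(1-\tfrac\delta2\big)\|z\|^2 .
$$
So $\frac12(I+S)$ is a contraction. Equation (2) therefore has exactly one solution, and the iteration converges to it geometrically.

It remains to check that every weak solution $y\in H$ comes from (2). Each $\varphi_n$ is a limit in $C^2[0,\pi]$ of polynomials vanishing at $0$ and $\pi$. The weak formulation thus extends to each basis function $e$, and gives $\langle y,Le\rangle=\langle\hat f(\cdot,y),e\rangle$. Since $\hat f(\cdot,y)\in H$, it follows that $y$ lies in the domain of $L$ and $Ly=\hat f(\cdot,y)$. Then $v=(L-c)y/d$ solves (2) and $y=Kv$. ∎

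If $\hat f$ is $T/2$-periodic in $t$ and odd in $\xi$, then (C) holds and the unique solution is $0$. This is [WJ, Theorem 4.2].

**Remark 1 (the linear estimate of Wei and Ji).** Let $\Gamma=c+d\gamma$ lie between $\alpha$ and $\beta$, and let $y=Kv$. The Lemma and the Cauchy–Schwarz inequality give
$$
\|Ly-\Gamma y\|=d\,\|v-\gamma Kv\|\ge d\delta\|v\|\ge d\delta\|y\| .
$$
If $\Gamma$ may leave $[\alpha,\beta]$ by at most $d\delta/2$, the lower bound becomes $\frac12d\delta\|y\|$. This recovers [WJ, Lemma 3.1] with explicit constants.

**Remark 2 (a norm estimate does not suffice).** Let $\theta=\cos(4\pi t/T)$, and take $a=-1+\max\{\theta,0\}$ and $b=1-\max\{-\theta,0\}$. A nonzero element of $E_\pm$ is a trigonometric polynomial in $t$, so it cannot vanish on a strip $J\times(0,\pi)$ with $J$ an open interval. Hence (A) holds. But $\gamma=\operatorname{sign}\theta$ lies between $a$ and $b$, and $\|\gamma Kv\|=\|v\|$ for $v\in E_\pm$. So $\|\gamma K\|=1$.
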